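\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eg}[2]{\mathcal{E}^g_{#1}[#2]}
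\newcommand{\sint}[2]{[\![#1,#2]\!]}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{A short proof of the representation theorem\\ for BSDEs with weak terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouchard, Elie and R\'eveillac \cite{BER} which characterizes the minimal value of a BSDE with weak terminal condition through a family of BSDEs and a minimality condition. Up to an exponential weight, the squared excess of this value over any solution of the underlying equation is an ordinary submartingale. We use this fact twice, and it replaces both the non-linear crossing inequality and the non-linear Doob--Meyer decomposition. Only the well-posedness of Lipschitz BSDEs and textbook martingale theory are taken for granted. We also show that the continuity assumption made in \cite{BER} on the terminal map can be dropped.
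\end{abstract}

\medskip
\noindent\textbf{MSC Classification (2020):} Primary: 60H10, 93E20; Secondary: 60G44, 91G80.

\section{Introduction}

A backward stochastic differential equation (BSDE) can be read as a steering problem. One chooses an initial value $Y_0$ and a control $Z$ in
\begin{equation}\label{eq:dyn}
dY_t=-g(t,Y_t,Z_t)\,dt+Z_t\,dW_t
\end{equation}
so that $Y_T$ hits a given random target. In finance, $Y_0$ is the price of a perfect hedge. When this price is too high, one may only ask that $E[\Psi(Y_T)]\ge m$, for a non-decreasing random function $\Psi$, and look for the smallest $Y_0$ which makes this possible. The problem was studied by F\"ollmer and Leukert \cite{FL99,FL00} for linear dynamics, and by Bouchard, Elie and Touzi \cite{BET} for non-linear Markovian ones.

Bouchard, Elie and R\'eveillac \cite{BER} treated general Lipschitz drivers, under the name of \emph{BSDEs with weak terminal condition}. They turn the threshold $m$ into a controlled martingale $M^\alpha$, and minimize the solution of \eqref{eq:dyn} with terminal value $\Phi(M^\alpha_T)$, where $\Phi$ is the left-continuous inverse of $\Psi$. Their main result, \cite[Theorem 2.1]{BER}, describes the resulting value processes $\Yc^\alpha$. These satisfy a dynamic programming principle and, when $\Phi$ is continuous, they are c\`adl\`ag and solve \eqref{eq:dyn} up to a non-decreasing term. A minimality condition on this term determines them uniquely.

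The proof in \cite{BER} rests on two substantial results about $g$-submartingales. Path regularity comes from the crossing inequality of Chen and Peng \cite{CP}. The dynamics come from the non-linear Doob--Meyer decomposition of Peng \cite{Pe99}, which is proved by penalization and a monotonic limit theorem. Later works also go through a non-linear decomposition. Dumitrescu \cite{Du}, who allows non-linear constraints, uses an aggregation result of Bouchard, Possama\"{\i} and Tan \cite{BPT} and then follows \cite{BER}. The decomposition is derived from reflected BSDEs in \cite{BPT}, and from doubly reflected BSDEs in \cite{DESZ}, where the constraint is imposed at all stopping times.

Our purpose is to prove the theorem without any of these tools. The starting point is that, for a suitable constant $c$ and every solution $y$ of \eqref{eq:dyn},
\begin{equation}\label{eq:idea}
e^{ct}\big((\Yc^\alpha_t-y_t)^+\big)^2\quad\mbox{is a submartingale in the usual sense.}
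\end{equation}
We first take $y$ strictly below $\Yc^\alpha$. The transformation can then be inverted, so that $\Yc^\alpha$ inherits one-sided limits and a semimartingale decomposition from a bounded submartingale. This produces the integrand $\Zc^\alpha$. We then take for $y$ a forward solution of \eqref{eq:dyn} driven by this same $\Zc^\alpha$. The process in \eqref{eq:idea} now has finite variation, so it is non-decreasing, and this gives the sign of the remaining term.

Several ingredients are borrowed. The estimate behind \eqref{eq:idea} is a one-sided form of the usual a priori estimate, see El Karoui, Peng and Quenez \cite{EPQ}. Convex transformations to ordinary submartingales are familiar for quadratic BSDEs, where the exponential plays this role, see Barrieu and El Karoui \cite{BEK}. Zheng \cite[Lemmas 2.5 and 2.7]{Zh} applies the exponential to $g$-submartingales with $g=\mu|z|+\nu|z|^2$, but still appeals to \cite{Pe99} for the decomposition. Our dynamic programming argument is that of \cite{BER}. Obtaining right-continuity by raising the terminal threshold slightly is an idea of \cite{Du}. The use of H\"older's inequality for the minimality condition comes from Soner, Touzi and Zhang \cite{STZ}, through \cite{BER}. What we add is the double use of \eqref{eq:idea}, together with a way of raising the threshold which does not require $\Phi$ to be continuous.

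Section \ref{sec:setting} sets up the problem and states the theorem, and Section \ref{sec:proof} proves it. The Appendix lists the classical facts that we use and proves the linearization formula.

\medskip
We end with some notations. The horizon $T>0$ is fixed, $W=(W^1,\dots,W^d)$ is a Brownian motion on $(\Omega,\Fc,\Pb)$, $(\Fc_t)_{t\le T}$ is its augmented filtration, and $\Fc=\Fc_T$.
\begin{itemize}
\item[-] $\Tc$ is the set of $[0,T]$-valued stopping times, and $\Tc_\sigma:=\{\tau\in\Tc:\tau\ge\sigma\}$. We write $E_\tau$ for $E[\,\cdot\,|\Fc_\tau]$.
\item[-] $\Lb_p(\Fc_\tau)$ is the space of $p$-integrable $\Fc_\tau$-measurable random variables, $\Lb_p:=\Lb_p(\Fc)$, and $\Lb_0([0,1])$ is the set of $[0,1]$-valued random variables.
\item[-] $\Sb_2$ consists of the real c\`adl\`ag adapted processes with $\|Y\|_{\Sb_2}^2:=E[\sup_{t\le T}|Y_t|^2]<\infty$.
\item[-] $\Hb_2$ consists of the $\R^d$-valued predictable processes with $\|Z\|_{\Hb_2}^2:=E[\int_0^T|Z_t|^2dt]<\infty$.
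\item[-] $\Kb_2$ consists of the non-decreasing elements of $\Sb_2$ which start from $0$.
\end{itemize}
Relations between random variables hold $\Pb$-a.s., and relations between elements of $\Hb_2$ hold $dt\times d\Pb$-a.e. We use the convention $0/0=0$.

\section{The minimal value and its characterization}\label{sec:setting}

\subsection{Assumptions and definitions}

The following conditions are in force throughout.

\medskip
\noindent\textbf{Standing Assumption (H$_\Phi$).} The map $\Phi:\Omega\times[0,1]\to[0,1]$ is measurable, and $\Phi(\omega,\cdot)$ is non-decreasing for $\Pb$-a.e.\ $\omega$.

\medskip
\noindent\textbf{Standing Assumption (H$_g$).} The map $g:\Omega\times[0,T]\times\R\times\R^d\to\R$ is measurable, and $g(\cdot,y,z)$ is predictable for each $(y,z)$. For some $\kappa>0$ and $\chi_g\in\Lb_2$, and for all values of the arguments,
\[
|g(t,0,0)|\le\chi_g\quad\mbox{and}\quad|g(t,y,z)-g(t,y',z')|\le\kappa(|y-y'|+|z-z'|).
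\]
Both conditions hold in the setting of \cite{BER}.

\begin{Definition}
For $\tau\in\Tc$ and $\zeta\in\Lb_2(\Fc_\tau)$, let $(Y,Z)\in\Sb_2\times\Hb_2$ solve \eqref{eq:dyn} on $\sint{0}{\tau}$ with $Y_\tau=\zeta$. This solution exists and is unique on $\sint{0}{\tau}$, see \cite{PP}. For $\sigma\le\tau$, we set $\Eg{\sigma,\tau}{\zeta}:=Y_\sigma$, and we omit $\tau$ when $\tau=T$. A family of random variables $V_\tau\in\Lb_2(\Fc_\tau)$, $\tau\in\Tc$, is a \emph{$g$-submartingale} if $V_\sigma\le\Eg{\sigma,\tau}{V_\tau}$ for all $\sigma\in\Tc$ and $\tau\in\Tc_\sigma$.
\end{Definition}

Fix $m_o\in[0,1]$. Let $\Ab_0$ be the set of $\alpha\in\Hb_2$ for which $M^\alpha:=m_o+\int_0^\cdot\alpha_s\,dW_s$ stays in $[0,1]$. For $\alpha\in\Ab_0$ and $\tau\in\Tc$, set
\[
\Ab^\alpha_\tau:=\{\beta\in\Ab_0:\ \beta=\alpha\mbox{ on }\sint{0}{\tau}\},\qquad Y^\alpha:=\Eg{\cdot}{\Phi(M^\alpha_T)},
\]
and define the minimal value
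\begin{equation}\label{eq:value}
\Yc^\alpha_\tau:=\essinf_{\beta\in\Ab^\alpha_\tau}Y^\beta_\tau .
\end{equation}
By martingale representation,
\begin{equation}\label{eq:targets}
\{M^\beta_T:\ \beta\in\Ab^\alpha_\tau\}=\{\xi\in\Lb_0([0,1]):\ E_\tau[\xi]=M^\alpha_\tau\},
\end{equation}
so \eqref{eq:value} is the quantity denoted by $\Yc_\tau(M^\alpha_\tau)$ in \cite{BER}. Note that $\Yc^\alpha_T=\Phi(M^\alpha_T)$.

\subsection{The representation theorem}

\begin{Theorem}\label{thm:main}
For each $\alpha\in\Ab_0$, $\Yc^\alpha$ is a $g$-submartingale which is l\`adl\`ag on countable sets. Moreover:
\begin{itemize}
\item[\rm(i)] $\Yc^\alpha_\sigma=\essinf_{\beta\in\Ab^\alpha_\sigma}\Eg{\sigma,\tau}{\Yc^\beta_\tau}$ for all $\sigma\in\Tc$ and $\tau\in\Tc_\sigma$.

\item[\rm(ii)] There is a c\`adl\`ag $g$-submartingale, again denoted by $\Yc^\alpha$, whose value at each $\tau\in\Tc$ is \eqref{eq:value}.

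\item[\rm(iii)] There is a family $(\Zc^\alpha,\Kc^\alpha)_{\alpha\in\Ab_0}\subset\Hb_2\times\Kb_2$ such that
\begin{equation}\label{eq:bound}
\sup_{\alpha\in\Ab_0}\big(\|\Yc^\alpha\|_{\Sb_2}+\|\Zc^\alpha\|_{\Hb_2}+\|\Kc^\alpha\|_{\Sb_2}\big)<\infty
\end{equation}
and, for all $\alpha\in\Ab_0$, $\sigma\in\Tc$ and $\tau\in\Tc_\sigma$,
\begin{gather}
\Yc^\alpha=\Phi(M^\alpha_T)+\int_\cdot^Tg(s,\Yc^\alpha_s,\Zc^\alpha_s)\,ds-\int_\cdot^T\Zc^\alpha_s\,dW_s+\Kc^\alpha-\Kc^\alpha_T,\label{eq:bsde}\\
\Kc^\alpha_\sigma=\essinf_{\beta\in\Ab^\alpha_\sigma}E_\sigma[\Kc^\beta_\tau],\label{eq:min}\\
(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)=(\Yc^\beta,\Zc^\beta,\Kc^\beta)\mbox{ on }\sint{0}{\sigma},\quad\mbox{for all }\beta\in\Ab^\alpha_\sigma.\label{eq:past}
\end{gather}

\item[\rm(iv)] No other family in $\Sb_2\times\Hb_2\times\Kb_2$ satisfies \eqref{eq:bound}--\eqref{eq:past}.
\end{itemize}
\end{Theorem}

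\begin{Remark}
This is \cite[Theorem 2.1]{BER}, except that (ii)--(iv) are stated there for $\Phi(\omega,\cdot)$ continuous. For some maps, such as deterministic ones, \cite{BER} gets around this assumption by passing to the convex envelope. Here the general case only costs part \textbf{b} of the proof of Lemma \ref{lem:slack}, which can be skipped by a reader interested in the original statement.
\end{Remark}

\begin{Remark}
Being l\`adl\`ag on countable sets means that, for each countable $D\subset[0,T]$, almost every path has left and right limits along $D$. Item (ii) is the precise meaning of ``$\Yc^\alpha$ is indistinguishable from a c\`adl\`ag process'': by the section theorem, two optional processes which agree at every stopping time are indistinguishable. The normalization $\Kc^\alpha_0=0$ is implicit in \cite{BER}, since \eqref{eq:bound}--\eqref{eq:past} are unchanged when one constant is added to all the $\Kc^\alpha$.
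\end{Remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The labels (F1)--(F4) refer to the classical facts listed in the Appendix. We set
\[
c:=2\kappa+\kappa^2\quad\mbox{and}\quad q_t(x):=e^{ct}(x^+)^2 .
\]

\begin{Lemma}\label{lem:q}
For $\sigma\in\Tc$, $\tau\in\Tc_\sigma$ and $\zeta,\zeta'\in\Lb_2(\Fc_\tau)$,
\begin{equation}\label{eq:q}
q_\sigma\big(\Eg{\sigma,\tau}{\zeta'}-\Eg{\sigma,\tau}{\zeta}\big)\le E_\sigma[q_\tau(\zeta'-\zeta)].
\end{equation}
\end{Lemma}

\begin{proof}
Proposition \ref{prop:lin} and the Cauchy--Schwarz inequality give
\[
\Eg{\sigma,\tau}{\zeta'}-\Eg{\sigma,\tau}{\zeta}\le E_\sigma[L_\tau(\zeta'-\zeta)^+]\le E_\sigma\big[e^{-c(\tau-\sigma)}L_\tau^2\big]^{1/2}\,E_\sigma\big[e^{-c\sigma}q_\tau(\zeta'-\zeta)\big]^{1/2},
\]
and the first factor is at most $1$.
\end{proof}

In particular, $\mathcal{E}^g_{\sigma,\tau}$ is continuous on $\Lb_2(\Fc_\tau)$. Also, if $\zeta'\le\zeta$ on an event $B\in\Fc_\sigma$, then $\Eg{\sigma,\tau}{\zeta'}\le\Eg{\sigma,\tau}{\zeta}$ on $B$. We call this property \emph{comparison}.

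Let $(\underline Y,\underline Z)$ solve \eqref{eq:dyn} with $\underline Y_T=-1$. By Proposition \ref{prop:lin}, $Y^\beta_\tau-\underline Y_\tau=E_\tau[L_T(1+\Phi(M^\beta_T))]$ lies in $[e^{-\kappa T},2e^{\kappa T}]$ for every $\beta\in\Ab_0$. Hence
\begin{equation}\label{eq:band}
e^{-\kappa T}\le\Yc^\alpha_\tau-\underline Y_\tau\le2e^{\kappa T},\qquad\alpha\in\Ab_0,\ \tau\in\Tc .
\end{equation}

Controls can be pasted. Given $\beta,\beta'\in\Ab^\alpha_\tau$ and $B\in\Fc_\tau$, let $\gamma\in\Ab^\alpha_\tau$ be equal to $\alpha$ up to $\tau$, and to $\beta\one_B+\beta'\one_{B^c}$ afterwards. We say that a map $J:\Ab^\alpha_\tau\to\Lb_1(\Fc_\tau)$ is \emph{local} if $J(\gamma)=J(\beta)$ on $B$ for all such $\beta,\beta',B$. By symmetry, $J(\gamma)=J(\beta')$ on $B^c$. Taking $B=\{J(\beta)\le J(\beta')\}$ shows that the range of a local map is stable under minima. So, by (F4),
\begin{equation}\label{eq:local}
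J(\beta_n)\downarrow\essinf_{\beta\in\Ab^\alpha_\tau}J(\beta)\quad\mbox{for some }(\beta_n)_n\subset\Ab^\alpha_\tau .
\end{equation}
The map $\beta\mapsto Y^\beta_\tau$ is local, by comparison. This leads to the dynamic programming principle.

\begin{Proposition}\label{prop:dpp}
Each $\Yc^\alpha$ is a $g$-submartingale, and item {\rm(i)} holds.
\end{Proposition}

\begin{proof}
Fix $\sigma\le\tau$ and $\beta\in\Ab^\alpha_\sigma$. By \eqref{eq:local}, there are $\beta_n\in\Ab^\beta_\tau\subset\Ab^\alpha_\sigma$ with $Y^{\beta_n}_\tau\downarrow\Yc^\beta_\tau$. The convergence holds in $\Lb_2$ by \eqref{eq:band}. Therefore
\[
\Yc^\alpha_\sigma\le Y^{\beta_n}_\sigma=\Eg{\sigma,\tau}{Y^{\beta_n}_\tau}\longrightarrow\Eg{\sigma,\tau}{\Yc^\beta_\tau}\le\Eg{\sigma,\tau}{Y^\beta_\tau}=Y^\beta_\sigma .
\]
The choice $\beta=\alpha$ gives the first claim, and the essential infimum over $\beta$ gives the second.
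\end{proof}

We can now prove \eqref{eq:idea}.

\begin{Corollary}\label{cor:key}
Let $s\in[0,T)$, and let $(y,z)\in\Sb_2\times\Hb_2$ solve \eqref{eq:dyn} on $[s,T]$. Then
\[
q_\sigma(\Yc^\alpha_\sigma-y_\sigma)\le E_\sigma[q_\tau(\Yc^\alpha_\tau-y_\tau)],\qquad\alpha\in\Ab_0,\ \sigma\in\Tc_s,\ \tau\in\Tc_\sigma .
\]
\end{Corollary}

\begin{proof}
We have $\Yc^\alpha_\sigma-y_\sigma\le\Eg{\sigma,\tau}{\Yc^\alpha_\tau}-\Eg{\sigma,\tau}{y_\tau}$. Since $q_\sigma$ is non-decreasing, \eqref{eq:q} concludes.
\end{proof}

We first apply this with $y=\underline Y$. By \eqref{eq:band}, the random variables $X^\alpha_\tau:=q_\tau(\Yc^\alpha_\tau-\underline Y_\tau)$ take their values in a compact interval $I\subset(0,\infty)$ which depends only on $\kappa$ and $T$. For $\sigma\le\tau$, they satisfy
\begin{equation}\label{eq:X}
X^\alpha_\sigma\le E_\sigma[X^\alpha_\tau]\quad\mbox{and}\quad\Yc^\alpha_\tau=\underline Y_\tau+F(\tau,X^\alpha_\tau),\quad\mbox{where }F(t,x):=e^{-ct/2}\sqrt x .
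\end{equation}
To deduce the regularity of the paths, we need to know that any target which meets the threshold gives an upper bound.

\begin{Lemma}\label{lem:feasible}
Let $\alpha\in\Ab_0$, $\sigma,\tau\in\Tc$ and $\xi\in\Lb_0([0,1])$. Then
\begin{itemize}
\item[\rm(a)] $\Yc^\alpha_\sigma\le\Eg{\sigma}{\Phi(\xi)}$ on $B:=\{E_\sigma[\xi]\ge M^\alpha_\sigma\}$;
\item[\rm(b)] $\Yc^\alpha_\sigma=\Yc^\alpha_\tau$ on $\{\sigma=\tau\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Set $\xi':=\one_B\,\xi M^\alpha_\sigma/E_\sigma[\xi]+\one_{B^c}M^\alpha_\sigma$. Then $\xi'\in\Lb_0([0,1])$, $E_\sigma[\xi']=M^\alpha_\sigma$, and $\xi'\le\xi$ on $B$. So (a) follows from \eqref{eq:targets}, the monotonicity of $\Phi$ and comparison.

If $\beta\in\Ab^\alpha_\tau$, then $E_\sigma[M^\beta_T]=M^\beta_\tau=M^\alpha_\sigma$ on $\{\sigma=\tau\}$. By (a), $\Yc^\alpha_\sigma\le Y^\beta_\sigma=Y^\beta_\tau$ on this event. Hence $\Yc^\alpha_\sigma\le\Yc^\alpha_\tau$ there, and (b) follows by symmetry.
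\end{proof}

\begin{Proposition}\label{prop:cadlag}
Each $\Yc^\alpha$ is l\`adl\`ag on countable sets, and item {\rm(ii)} holds.
\end{Proposition}

\begin{proof}
By \eqref{eq:X}, $(X^\alpha_t)_{t\le T}$ is a bounded submartingale. The first claim follows from (F2), since $\underline Y$ and $F$ are continuous.

Let $D_n:=\{j2^{-n}T:0\le j\le2^n\}$. Let $\bar X$ be the c\`adl\`ag adapted process of right limits of $X^\alpha$ along $\bigcup_nD_n$, with $\bar X_T:=X^\alpha_T$, and set $\bar\Yc:=\underline Y+F(\cdot,\bar X)$. We fix $\tau\in\Tc$ and show that $\bar\Yc_\tau=\Yc^\alpha_\tau$. In view of Proposition \ref{prop:dpp}, this proves (ii). The stopping times
\[
\tau_n:=T\wedge\inf\{t\in D_n:t>\tau\}
\]
decrease to $\tau$. Each takes finitely many values, so Lemma \ref{lem:feasible}(b) gives $X^\alpha_{\tau_n}\to\bar X_\tau$ and $\Yc^\alpha_{\tau_n}\to\bar\Yc_\tau$.

\step{1} $\Yc^\alpha_\tau\le\bar\Yc_\tau$. Indeed, $X^\alpha_\tau\le E_\tau[X^\alpha_{\tau_n}]\to\bar X_\tau$ by \eqref{eq:X} and bounded convergence.

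\step{2} $\bar\Yc_\tau\le\Yc^\alpha_\tau$. Fix $\beta\in\Ab^\alpha_\tau$, and let $(\xi_k)_k$ be given by Lemma \ref{lem:slack} below for $\xi=M^\beta_T$. For fixed $k$, we claim that, almost surely,
\[
E_{\tau_n}[\xi_k]\ge M^\alpha_{\tau_n}\quad\mbox{for all large }n.
\]
On $\{\tau<T,\,M^\alpha_\tau<1\}$, the inequality is strict at time $\tau$ and both martingales are continuous. On $\{M^\alpha_\tau=1\}$, we have $\xi_k=\xi=1$. On $\{\tau=T\}$, we have $\tau_n=T$ and $\xi_k\ge\xi=M^\alpha_T$. This proves the claim.

Lemma \ref{lem:feasible}(a) now gives $\Yc^\alpha_{\tau_n}\le\Eg{\tau_n}{\Phi(\xi_k)}$ for all large $n$, and hence $\bar\Yc_\tau\le\Eg{\tau}{\Phi(\xi_k)}$. Letting $k\to\infty$, we obtain $\bar\Yc_\tau\le Y^\beta_\tau$. Since $\beta$ is arbitrary, the proof is complete.
\end{proof}

\begin{Lemma}\label{lem:slack}
Let $\tau\in\Tc$, $\xi\in\Lb_0([0,1])$ and $\Omega_0:=\{\tau<T,\,E_\tau[\xi]<1\}$. There is a sequence $(\xi_k)_{k\ge1}\subset\Lb_0([0,1])$ such that $\xi_k\ge\xi$, $E_\tau[\xi_k]>E_\tau[\xi]$ on $\Omega_0$, and $\Phi(\xi_k)\to\Phi(\xi)$ in $\Lb_2$.
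\end{Lemma}

\begin{proof}
\textbf{a.} If $\Phi(\omega,\cdot)$ is continuous, take $\xi_k:=\xi+(1-\xi)/k$, as in \cite{Du}.

\textbf{b.} In general, we raise $\xi$ to $1$ on a small event. Fix $k$ and set $G_j:=\{j\le kW^1_T<j+1\}$ for $j\in\mathbb Z$. On $\Omega_0$, the sum $\sum_jE_\tau[(1-\xi)\one_{G_j}]$ is positive. Let $j^*$ be the first index, in a fixed enumeration of $\mathbb Z$, whose term is positive. It is $\Fc_\tau$-measurable. Set $B_k:=\Omega_0\cap G_{j^*}$ and $\xi_k:=\xi+(1-\xi)\one_{B_k}$. The first two properties then hold. Given $\Fc_\tau$, the variable $W^1_T$ is Gaussian with variance $T-\tau$. Therefore
\[
E\big[|\Phi(\xi_k)-\Phi(\xi)|^2\big]\le\Pb[B_k]\le E\Big[\one_{\Omega_0}\min\big\{1,\,k^{-1}(T-\tau)^{-1/2}\big\}\Big]\longrightarrow0 .\qedhere
\]
\end{proof}

From now on, $\Yc^\alpha$ and $X^\alpha$ denote the c\`adl\`ag processes just constructed. We turn to the decomposition, for which Corollary \ref{cor:key} is used a second time.

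\begin{Proposition}\label{prop:dec}
There is a family $(\Zc^\alpha,\Kc^\alpha)_{\alpha\in\Ab_0}\subset\Hb_2\times\Kb_2$ satisfying \eqref{eq:bound}, \eqref{eq:bsde} and \eqref{eq:past}.
\end{Proposition}

\begin{proof}
In the first two steps, $\alpha$ is fixed and omitted.

\step{1} \emph{Construction of $(\Zc,\Kc)$.} By (F3) and (F1), $X=X_0+\int_0^\cdot H_t\,dW_t+A$ with $A$ non-decreasing. Since $X\ge0$, It\^o's formula gives
\[
X^2\ge2\int_0^\cdot X_{t-}H_t\,dW_t+\int_0^\cdot|H_t|^2dt .
\]
Localizing and taking expectations, we get $\|H\|_{\Hb_2}\le\max I$. The function $F$ is smooth near $[0,T]\times I$. So \eqref{eq:X} and It\^o's formula show that $\Yc-\int_0^\cdot\Zc_t\,dW_t$ has finite variation, where
\[
\Zc_t:=\underline Z_t+\partial_xF(t,X_{t-})H_t .
\]
It follows that the c\`adl\`ag adapted process
\[
\Kc:=\Yc-\Yc_0+\int_0^\cdot g(t,\Yc_t,\Zc_t)\,dt-\int_0^\cdot\Zc_t\,dW_t
\]
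has finite variation, and \eqref{eq:bsde} holds. Uniformly in $\alpha$, the norm $\|\Yc\|_{\Sb_2}$ is bounded by \eqref{eq:band}, and $\|\Zc\|_{\Hb_2}$ is bounded because $\partial_xF$ is bounded on $[0,T]\times I$. The same is then true of $\|\Kc\|_{\Sb_2}$, by (H$_g$) and Doob's inequality. This is \eqref{eq:bound}.

\step{2} \emph{$\Kc$ is non-decreasing.} Fix $s\in[0,T)$ and $\eps>0$, and solve forward in time
\[
y_t=\Yc_s-\eps-\int_s^tg(r,y_r,\Zc_r)\,dr+\int_s^t\Zc_r\,dW_r,\qquad s\le t\le T .
\]
Path by path, this is an ordinary Lipschitz integral equation. Its solution is adapted, and its supremum is square integrable by Gronwall's lemma. The difference $U:=\Yc-y$ satisfies $U_s=\eps$ and
\begin{equation}\label{eq:U}
d\Kc_r=dU_r+\big(g(r,\Yc_r,\Zc_r)-g(r,y_r,\Zc_r)\big)\,dr ,
\end{equation}
so it has finite variation. By Corollary \ref{cor:key}, $(q_t(U_t))_{s\le t\le T}$ is a c\`adl\`ag submartingale, with finite variation and integrable supremum. The martingale in its Doob--Meyer decomposition then has finite variation, and vanishes by (F1). Thus $q_t(U_t)$ is non-decreasing in $t$. As it starts from $q_s(\eps)>0$, we have $U>0$ on $[s,T]$.

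Now \eqref{eq:U} yields $d\Kc_r\ge dU_r-\kappa U_r\,dr=e^{\kappa r}d(e^{-\kappa r}U_r)$, whence
\[
\int_{(s,t]}e^{-\kappa r}d\Kc_r\ge e^{-\kappa t}U_t-e^{-\kappa s}\eps\ge-\eps,\qquad s\le t\le T .
\]
Almost surely, this holds for all rational $s$ and $\eps$. By right-continuity, $e^{-\kappa r}d\Kc_r$ is a non-negative measure, and so is $d\Kc_r$.

\step{3} \emph{Proof of \eqref{eq:past}.} If $\beta\in\Ab^\alpha_\sigma$, then $\Ab^\beta_{t\wedge\sigma}=\Ab^\alpha_{t\wedge\sigma}$ for each $t$. Thus $\Yc^\beta=\Yc^\alpha$ on $\sint{0}{\sigma}$, by \eqref{eq:value} and right-continuity. By \eqref{eq:bsde}, the martingale $\int_0^{\cdot\wedge\sigma}(\Zc^\beta_t-\Zc^\alpha_t)\,dW_t$ then has finite variation, so it vanishes. Hence $\Zc^\beta=\Zc^\alpha$ on $\sint{0}{\sigma}$, and \eqref{eq:bsde} gives $\Kc^\beta=\Kc^\alpha$ there.
\end{proof}

Minimality and uniqueness are the two directions of a single equivalence.

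\begin{Proposition}\label{prop:equiv}
Let $(\tilde Y^\alpha,\tilde Z^\alpha,\tilde K^\alpha)_{\alpha\in\Ab_0}\subset\Sb_2\times\Hb_2\times\Kb_2$ satisfy \eqref{eq:bound}, \eqref{eq:bsde} and \eqref{eq:past}. Then, for all $\alpha\in\Ab_0$ and $\sigma\in\Tc$,
\[
\tilde Y^\alpha_\sigma=\Yc^\alpha_\sigma\quad\Longleftrightarrow\quad\tilde K^\alpha_\sigma=\essinf_{\beta\in\Ab^\alpha_\sigma}E_\sigma[\tilde K^\beta_T].
\]
\end{Proposition}

\begin{proof}
For $\beta\in\Ab^\alpha_\sigma$, set $\Delta^\beta:=Y^\beta_\sigma-\tilde Y^\alpha_\sigma$ and $\Theta^\beta:=\tilde K^\beta_T-\tilde K^\alpha_\sigma$. By \eqref{eq:past} and Proposition \ref{prop:lin},
\[
\Theta^\beta=\int_{(\sigma,T]}d\tilde K^\beta_t\ge0\quad\mbox{and}\quad\Delta^\beta=E_\sigma\Big[\int_{(\sigma,T]}L_t\,d\tilde K^\beta_t\Big]\ge0,
\]
where $L$ depends on $\beta$. With $L_*:=\inf_tL_t$ and $L^*:=\sup_tL_t$, it follows that
\[
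E[L_*\Theta^\beta]\le E[\Delta^\beta]\le E[L^*\Theta^\beta].
\]
H\"older's inequality gives
\begin{align*}
E[\Theta^\beta]^3&\le E[L_*\Theta^\beta]\;E[(\Theta^\beta)^2]\;E[1/L_*],\\
E[L^*\Theta^\beta]^3&\le E[\Theta^\beta]\;E[(\Theta^\beta)^2]\;E[(L^*)^3].
\end{align*}
On each line, the last two factors are bounded uniformly in $\beta$, by \eqref{eq:bound} and \eqref{eq:L}. Hence
\begin{equation}\label{eq:infs}
\inf_\beta E[\Delta^\beta]=0\quad\Longleftrightarrow\quad\inf_\beta E[\Theta^\beta]=0 .
\end{equation}

We already know that $\beta\mapsto\Delta^\beta$ is local. So is $\beta\mapsto E_\sigma[\Theta^\beta]$. Indeed, the control $\gamma$ obtained by pasting $\beta$ on $B\in\Fc_\sigma$ and $\beta'$ on $B^c$ agrees with $\beta$ up to the stopping time $T\one_B+\sigma\one_{B^c}$, so that $\tilde K^\gamma_T=\tilde K^\beta_T$ on $B$ by \eqref{eq:past}. By \eqref{eq:local} and dominated convergence, the two infima in \eqref{eq:infs} are the expectations of the non-negative random variables
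\[
\Yc^\alpha_\sigma-\tilde Y^\alpha_\sigma\quad\mbox{and}\quad\essinf_{\beta\in\Ab^\alpha_\sigma}E_\sigma[\tilde K^\beta_T]-\tilde K^\alpha_\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After Propositions \ref{prop:dpp}, \ref{prop:cadlag} and \ref{prop:dec}, only \eqref{eq:min} and (iv) remain. Proposition \ref{prop:equiv}, applied to $(\Yc^\alpha,\Zc^\alpha,\Kc^\alpha)_\alpha$, gives \eqref{eq:min} for $\tau=T$. The general case follows because $\Kc^\alpha_\sigma\le\Kc^\beta_\tau\le\Kc^\beta_T$ for $\beta\in\Ab^\alpha_\sigma$.

If $(\tilde Y^\alpha,\tilde Z^\alpha,\tilde K^\alpha)_\alpha$ satisfies \eqref{eq:bound}--\eqref{eq:past}, the converse implication of Proposition \ref{prop:equiv} gives $\tilde Y^\alpha_t=\Yc^\alpha_t$ for each $t$. These c\`adl\`ag processes are therefore indistinguishable. As in Step 3 of the proof of Proposition \ref{prop:dec}, \eqref{eq:bsde} then forces $\tilde Z^\alpha=\Zc^\alpha$ and $\tilde K^\alpha=\Kc^\alpha$.
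\end{proof}

\section{Appendix}

Besides It\^o's formula and the usual martingale inequalities, we have used the following facts. For (F1)--(F3), see \cite[Sections 1.3, 1.4 and 3.4]{KS}. For (F4), see \cite[Proposition VI.1.1]{Ne}.
\begin{itemize}
\item[(F1)] In the Brownian filtration, every c\`adl\`ag local martingale has the form $N_0+\int_0^\cdot H_t\,dW_t$, with $H$ predictable and $\int_0^T|H_t|^2dt<\infty$. In particular, it is continuous, and it is constant if it has finite variation.
\item[(F2)] Almost every path of a bounded submartingale has left and right limits along a given countable set. If this set is dense, the right limits form a c\`adl\`ag adapted process on $[0,T)$, which has a left limit at $T$.
\item[(F3)] A c\`adl\`ag submartingale $X$ with $E[\sup_t|X_t|]<\infty$ is the sum of a martingale and a c\`adl\`ag non-decreasing predictable process starting from $0$ (the classical Doob--Meyer theorem).
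\item[(F4)] A family of random variables which is stable under pairwise minima contains a sequence decreasing to its essential infimum.
\end{itemize}

The next result is the standard linearization formula, see \cite{EPQ}. We include the proof to display the constants.

\begin{Proposition}\label{prop:lin}
Let $\sigma\in\Tc$ and $\tau\in\Tc_\sigma$. Assume that, on $\sint{\sigma}{\tau}$, the pair $(Y',Z')\in\Sb_2\times\Hb_2$ solves \eqref{eq:dyn}, and the triple $(Y,Z,K)\in\Sb_2\times\Hb_2\times\Kb_2$ solves \eqref{eq:dyn} with $dK_t$ added to the right-hand side. Then there is a positive continuous adapted process $L$ such that
\begin{equation}\label{eq:lin}
Y'_\sigma-Y_\sigma=E_\sigma\Big[L_\tau(Y'_\tau-Y_\tau)+\int_{(\sigma,\tau]}L_t\,dK_t\Big]
\end{equation}
and, for all $p\in\R$,
\begin{equation}\label{eq:L}
e^{-\kappa T}\le E_\sigma[L_\tau]\le e^{\kappa T},\qquad E_\sigma\big[e^{-c(\tau-\sigma)}L_\tau^2\big]\le1,\qquad E\big[\sup_{t\le T}L_t^p\big]\le C_p ,
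\end{equation}
where $c=2\kappa+\kappa^2$ and $C_p$ depends only on $p$, $\kappa$ and $T$.
\end{Proposition}

\begin{proof}
Set $\delta Y:=Y'-Y$ and $\delta Z:=Z'-Z$. For $\sigma<t\le\tau$, define
\[
a_t:=\frac{g(t,Y'_t,Z'_t)-g(t,Y_t,Z'_t)}{\delta Y_t},\qquad b_t:=\frac{g(t,Y_t,Z'_t)-g(t,Y_t,Z_t)}{|\delta Z_t|^2}\,\delta Z_t ,
\]
and let $a$ and $b$ vanish elsewhere. Then $|a|\le\kappa$ and $|b|\le\kappa$. Let $L$ solve $dL_t=L_t(a_t\,dt+b_t\,dW_t)$ with $L_0=1$, so that $L_\sigma=1$. For every $p\in\R$,
\[
L_t^p=\exp\Big(\int_0^t\big(pa_r+\tfrac12p(p-1)|b_r|^2\big)dr\Big)\,N^{(p)}_t ,
\]
where $N^{(p)}$ is the stochastic exponential of $p\int_0^\cdot b_r\,dW_r$. This is a martingale, equal to $1$ at time $\sigma$, whose second moment is at most $e^{p^2\kappa^2T}$. The three bounds in \eqref{eq:L} follow, respectively, from the case $p=1$, the case $p=2$, and Doob's inequality.

On $\sint{\sigma}{\tau}$, integration by parts gives
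\[
d(L_t\,\delta Y_t)=L_t(\delta Z_t+\delta Y_t\,b_t)\,dW_t-L_t\,dK_t .
\]
The stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality, because $\sup_tL_t\in\Lb_2$ and $\delta Z+\delta Y\,b$ is square integrable. Taking conditional expectations yields \eqref{eq:lin}.
\end{proof}

\end{document}
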